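# Symmetric bundle maps of constant rank: a proof by Serre vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilic and Landsberg proved that if $S^2E^*\otimes L$ is ample on a smooth, simply connected projective variety $X$, and there is a symmetric map $E\to E^*\otimes L$ of constant even rank $r\ge2$, then $\dim X\le \operatorname{rk}E-r$. We give a one-page proof that uses a Koszul complex and Serre vanishing. It needs no smoothness, simple connectedness or parity assumption, so it also proves Graham's extension of the theorem. For the main application, to spaces of symmetric matrices of constant rank, we give a second proof that uses no cohomology and works in every characteristic other than two.

## 1. Introduction

Varieties are reduced and irreducible. A vector bundle $V$ is *ample* if $\mathcal O(1)$ is ample on $\operatorname{Proj}\operatorname{Sym}V$. We write $S^dV^*$ for $S^d(V^*)$.

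**Theorem A.** *Let $X$ be a complex projective variety of dimension $m$. Let $E$ be a vector bundle of rank $n$ and $L$ a line bundle on $X$, with $S^2E^*\otimes L$ ample. If there is a symmetric bundle map $\varphi:E\to E^*\otimes L$ of constant rank $r\ge1$, then*
$$m\le n-r.$$

The statement for projective schemes follows by restricting to a reduced irreducible component of maximal dimension.

### Previous proofs

Theorem A is due to Ilic and Landsberg [IL, Theorem 1.2] when $X$ is smooth and simply connected and $r$ is even. Their proof is topological and is related to arguments of Sommese [So] and Lazarsfeld [Laz]. The complement of the quadric bundle defined by $\varphi$ is affine, so the Andreotti–Frankel theorem bounds its homotopy dimension. They combine this with Lefschetz duality, the Betti numbers of quadrics, and Deligne's theorem on the degeneration of the Leray spectral sequence.

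Graham [Gr, Theorem 1.2] removed the three extra hypotheses, answering [IL, Question 1.6]. He uses the same affine complement, now possibly singular. He also uses a finite cover carrying a maximal isotropic subbundle, Gysin maps for quadric bundles, and a 2-torsion argument for odd rank. For even rank he gives two lighter variants based on an orientation double cover [Gr, §4]. These are the simplest earlier proofs that I know. All of them rest on the homotopy theory of affine varieties and the topology of quadric bundles.

### What is new

The statement of Theorem A is known. The contribution of this paper is two new proofs.

1. Section 2 proves Theorem A in full, working with vector bundles on $X$ itself. It replaces all the topological steps above by Serre vanishing and the Poincaré lemma for polynomials. It uses no Morse theory, Hodge theory, Chern classes or Kodaira-type vanishing, and it treats even and odd rank together.
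2. Section 3 independently proves the main application [IL, Theorem 2.16] by counting the dimension of one fibre. This proof works over any algebraically closed field of characteristic different from two.

The idea in both proofs is to use the *inverse* of the quadratic form, which is defined on the image of $\varphi$.

### Related ideas

Laytimi [Lay], Manivel [Ma] and Chaput [Ch] studied the connectedness of degeneracy loci by resolving their ideal sheaves and applying Kodaira-type vanishing theorems. Here we resolve an arbitrarily high symmetric power, so Serre vanishing is enough.

The use of top-degree coherent cohomology was suggested by the theory of $q$-ample bundles, in particular [To, Theorem 9.1] and [Ot, Proposition 4.1]. Steps 2 and 3 below are a twisted form of the principle that a subbundle of corank $k$ in an ample bundle is $k$-ample; compare [Lau, §5] for corank one. No result of these papers is used in the proofs.

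## 2. Proof of Theorem A

We use two textbook facts about a complex projective variety $X$ of dimension $m$.

**(a) Serre vanishing.** *If $V$ is an ample vector bundle and $G$ is any vector bundle, then $H^j(X,S^tV\otimes G)=0$ for all $j>0$ and all sufficiently large $t$.*

This is the usual Serre vanishing theorem [Ha, III.5.3] for $\mathcal O(1)$ on $\operatorname{Proj}\operatorname{Sym}V$, pushed forward to $X$.

**(b) Top cohomology.** *The functor $H^m(X,-)$ is right exact, and there is a line bundle $\omega$ with $H^m(X,\omega)\neq0$.*

Right exactness holds because $H^{m+1}(X,-)=0$ [Ha, III.2.7]. If $X$ is smooth, take $\omega$ to be the canonical bundle. In general, choose a finite surjection $f:X\to\mathbb P^m$ and take $\omega=f^*\mathcal O(-m-1)$. The trace makes $\mathcal O_{\mathbb P^m}$ a direct summand of $f_*\mathcal O_X$, so $H^m(X,\omega)$ contains $H^m(\mathbb P^m,\mathcal O(-m-1))=\mathbb C$.

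*Proof of Theorem A.* Since $\varphi$ has constant rank, $K=\ker\varphi$ and $F=E/K$ are vector bundles of ranks $k=n-r$ and $r$. For integers $t>k$, put
$$B_t=S^{2t}F^*\otimes L^t\otimes\omega .$$
We show that $H^m(X,B_t)\ne0$ for every such $t$, and that $H^j(X,B_t)=0$ for all $j>k$ when $t$ is large. Together these give $m\le k$.

**Step 1: $H^m(X,B_t)\neq0$.** The map $\varphi$ induces a symmetric isomorphism $F\to F^*\otimes L$. Its inverse is a section $\theta$ of $S^2F\otimes L^{-1}$, which vanishes nowhere because $r\ge1$. A power of a nonzero polynomial is nonzero, so $\theta^t$ is a nowhere vanishing section of $S^{2t}F\otimes L^{-t}$.

In characteristic zero, $S^{2t}F^*$ is dual to $S^{2t}F$. Pairing with $\theta^t$ therefore gives a surjection $B_t\to\omega$. By (b), $H^m(X,B_t)\ne0$.

**Step 2: $B_t$ has a resolution of length $k$.** The sequence $0\to F^*\to E^*\to K^*\to0$ gives the standard exact Koszul complex
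$$
0\to S^{2t}F^*\to S^{2t}E^*\xrightarrow{\ \delta\ } S^{2t-1}E^*\otimes K^*\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ } S^{2t-k}E^*\otimes\Lambda^kK^*\to0. \tag{1}
$$
Here $\delta$ is the $\mathcal O_X$-linear map that, on each fibre of $E$, takes the exterior derivative in the directions of $K$.

To check exactness, choose a local frame $x_1,\dots,x_r,y_1,\dots,y_k$ of $E^*$ in which $x_1,\dots,x_r$ is a frame of $F^*$. Then $\delta=\sum_j dy_j\wedge\partial/\partial y_j$. Let $\iota$ be contraction with $\sum_j y_j\,\partial/\partial y_j$. On forms of degree $p$ in the $y_j$ and degree $i$ in the $dy_j$, the operator $\delta\iota+\iota\delta$ is multiplication by $p+i$. So the only cohomology of $\delta$ is the part with $p=i=0$, which is $S^{2t}F^*$.

Tensoring (1) with $L^t\otimes\omega$ gives an exact sequence
$$
0\to B_t\to C_t^0\to\cdots\to C_t^k\to0,\qquad
C_t^i=S^{2t-i}E^*\otimes\Lambda^iK^*\otimes L^t\otimes\omega. \tag{2}
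$$

**Step 3: for large $t$, the $C_t^i$ have no higher cohomology.** The multiplication map
$$S^{t-i}(S^2E^*)\otimes S^iE^*\longrightarrow S^{2t-i}E^*$$
has a right inverse: embed $S^{2t-i}E^*$ in $(E^*)^{\otimes(2t-i)}$ by averaging over permutations, and then project to the left-hand side. Hence $C_t^i$ is a direct summand of
$$
S^{t-i}(S^2E^*\otimes L)\otimes G_i,\qquad\text{where}\quad G_i=S^iE^*\otimes\Lambda^iK^*\otimes L^i\otimes\omega .
$$
The bundles $G_0,\dots,G_k$ do not depend on $t$. By (a), once $t$ is large we have $H^j(X,C^i_t)=0$ for all $j>0$ and $0\le i\le k$.

For such $t$, the sequence (2) is an acyclic resolution of $B_t$ of length $k$. So $H^j(X,B_t)=0$ for $j>k$. By Step 1, $m\le k=n-r$. ∎

## 3. Symmetric matrices, without cohomology

Let $\Bbbk$ be an algebraically closed field of characteristic different from two. Let $\mathrm{Sym}_n$ be the space of symmetric $n\times n$ matrices over $\Bbbk$, and let $\mathbb P(\mathrm{Sym}_n)$ be its projective space of lines.

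**Theorem B.** *If $X\subset\mathbb P(\mathrm{Sym}_n)$ is a closed subvariety all of whose points have rank $r$, then $\dim X\le n-r$.*

Over $\mathbb C$ this is the case $E=\mathcal O_X^{\oplus n}$, $L=\mathcal O_X(1)$ of Theorem A. It was proved there in [IL] for linear $X$ and in [Gr, Theorem 1.1] for all $X$. The following proof is independent of Section 2.

*Proof.* Since the rank is constant,
$$I=\{([a],\xi)\in X\times\Bbbk^n:\ \xi\in\operatorname{im}a\}$$
is a rank $r$ subbundle of the trivial bundle. So $I$ is closed and irreducible, of dimension $\dim X+r$.

Fix $[a_0]\in X$. As $\operatorname{char}\Bbbk\ne2$, there is a vector $v_0$ with $v_0^Ta_0v_0\ne0$. Put $\xi=a_0v_0$. The fibre of $I\to\Bbbk^n$ over $\xi$ is the closed set $\{[a]\in X:\xi\in\operatorname{im}a\}$. Let $C$ be an irreducible component of this set through $[a_0]$. Then $C$ is projective, and the theorem on the dimension of fibres gives
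$$\dim C\ge\dim X+r-n.$$
It remains to show that $C$ is a point.

For $[a]\in C$, choose $v$ with $av=\xi$ and set $g(a)=\xi^Tv$. This function has three properties.

- It is well defined: if also $aw=\xi$, then $\xi^Tv=w^Tav=w^T\xi$ by symmetry.
- It is regular: where a given $r\times r$ minor of $a$ is nonzero, the corresponding columns span $\operatorname{im}a$, and Cramer's rule gives a solution $v$ that is regular in $a$.
- It satisfies $g(\lambda a)=\lambda^{-1}g(a)$ for $\lambda\in\Bbbk^\times$.

Thus $[a]\mapsto g(a)\,a$ is a morphism from the projective variety $C$ to the affine space $\mathrm{Sym}_n$, so it is constant. Its value is $(v_0^Ta_0v_0)\,a_0\ne0$. Hence every $[a]\in C$ equals $[a_0]$. ∎

**Corollary** (over $\mathbb C$, [IL, Theorem 2.16])**.** *Let $r$ be even, with $2\le r\le n$. The largest dimension of a linear subspace $A\subset\mathrm{Sym}_n$ whose nonzero elements all have rank $r$ is $n-r+1$.*

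*Proof.* Theorem B applied to $\mathbb P(A)$ gives $\dim A\le n-r+1$.

Equality is attained by the classical doubling construction, which is also used in [IL, 2.9–2.10]. Write $r=2s$. For a one-variable polynomial $p$ of degree at most $n-r$, let $M_p$ be the $(n-s)\times s$ matrix of multiplication by $p$, from polynomials of degree less than $s$ to polynomials of degree less than $n-s$. If $p\ne0$, then $M_p$ has rank $s$. So the matrices
$$\begin{pmatrix}0&M_p\\ M_p^T&0\end{pmatrix}$$
form a subspace of $\mathrm{Sym}_n$ of dimension $n-r+1$ and constant rank $r$. ∎

**Remark.** The restriction on the characteristic is necessary. The alternating $3\times3$ matrices form a three-dimensional space of constant rank $2$, and in characteristic two they are symmetric, whereas $n-r+1=2$.

## References

[Ch] P.-E. Chaput, *Théorèmes d'annulation et lieux de dégénérescence en petit corang*, Doc. Math. 9 (2004), 499–525.

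[Gr] W. Graham, *Nonemptiness of symmetric degeneracy loci*, Amer. J. Math. 127 (2005), 261–292; arXiv:math/0305159.

[Ha] R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Mathematics 52, Springer, 1977.

[IL] B. Ilic and J. M. Landsberg, *On symmetric degeneracy loci, spaces of symmetric matrices of constant rank and dual varieties*, Math. Ann. 314 (1999), 159–174; arXiv:alg-geom/9611025.

[Lau] C.-C. Lau, *On nef subvarieties*, arXiv:1609.07797.

[Lay] F. Laytimi, *On degeneracy loci*, Internat. J. Math. 7 (1996), 745–754.

[Laz] R. Lazarsfeld, *Some applications of the theory of positive vector bundles*, in: Complete Intersections (Acireale, 1983), Lecture Notes in Mathematics 1092, Springer, 1984, 29–61.

[Ma] L. Manivel, *Vanishing theorems for ample vector bundles*, Invent. Math. 127 (1997), 401–416.

[Ot] J. C. Ottem, *Ample subvarieties and $q$-ample divisors*, Adv. Math. 229 (2012), 2868–2887; arXiv:1105.2500.

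[So] A. J. Sommese, *Submanifolds of Abelian varieties*, Math. Ann. 233 (1978), 229–256.

[To] B. Totaro, *Line bundles with partially vanishing cohomology*, J. Eur. Math. Soc. 15 (2013), 731–754.

Theorem numbers in [Gr], [IL] and [Ot] refer to the arXiv versions.
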